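\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\kb}{\overline{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Zariski closures in positive characteristic]{The Zariski closure of a finitely generated matrix group in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

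\begin{document}

\begin{abstract}
Let $G$ be the Zariski closure of a finitely generated matrix group over a global function field. We give a randomized polynomial time algorithm for the dimension of $G$, and hence for testing Zariski density. The matrix size, the field and its characteristic are part of the input. We also compute $G$ itself in deterministic singly exponential time. Neither algorithm uses Gr\"obner bases. Examples show that the exponential bound cannot be made polynomial, and that derandomizing the first algorithm would derandomize Edmonds' problem.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k=\F_q$ is a finite field of characteristic $p$, and $K$ is a finite extension of $k(t)$ with algebraic closure $\Kb$. An {\em algebraic group} is a Zariski closed group of matrices over an algebraically closed field, with its reduced structure. Its identity component is indicated by ${}^\circ$. For the general theory we use \cite{borel}.

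Let $S\subset\GL(n,K)$ be finite, let $\Gamma$ be the group generated by $S$, and let $G$ be its Zariski closure in $\GL(n,\Kb)$. We ask how hard it is to determine $G$ from $S$. The field is given as $K=k(t)[y]/(P)$, with $P\in k[t][y]$ monic in $y$. Matrix entries are given as quotients $a(t,y)/b(t)$. All polynomials are written densely, and $\ell$ is the bit length of the whole input.

Derksen, Jeandel and Koiran \cite{djk} showed that $G$ is computable, in any characteristic. Their method uses elimination and comes without a complexity bound. The later work on this problem concerns characteristic zero. Over $\Q$, Nosan, Pouly, Schmitz, Shirmohammadi and Worrell \cite{npssw} bound the degree of the equations by a tower of exponentials of fixed height. De Graaf \cite{degraaf} gives a practical algorithm over number fields that avoids Gr\"obner bases. Also in characteristic zero, Rivin \cite{rivin} gives randomized density tests in semisimple groups, and Beals \cite{beals} decides virtual solvability in polynomial time. In characteristic $p$, finiteness of $\Gamma$ can be decided in polynomial time \cite{ivanyos}, and \cite{dfo} has algorithms for virtual solvability. We know of no earlier complexity bound in characteristic $p$ for computing $G$, or even its dimension.

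In \cite{degraaf} the group $G^\circ$ is specified by its Lie algebra and, as noted there, this requires characteristic zero. Three things go wrong in characteristic $p$. Firstly, the groups $\{\diag(x,1)\}$ and $\{\diag(x,x^p)\}$ have the same Lie algebra. Secondly, unipotent elements have finite order, so their closures say nothing about the unipotent radical. Thirdly, a parametrization of $G^\circ$ may be inseparable, so the rank of its differential need not be the dimension. For general polynomial maps over finite fields, deciding the dimension of the image is known to be in $\mathrm{AM}\cap\mathrm{coAM}$ \cite{gss}, but we know of no polynomial time method.

Here we specify $G^\circ$ by cocharacters that generate it. In place of tangent spaces we use the orders of certain finite groups. This gives the following results.

\begin{theorem}\label{thm:A}
There is a randomized algorithm, with running time $\ell^{O(1)}$ and error probability at most $2^{-\ell}$, that computes $\dim G$ and decides whether $\Gamma$ is virtually solvable. In particular it decides whether $\Gamma$ is dense in any connected algebraic group of known dimension that contains it.
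\end{theorem}

\begin{theorem}\label{thm:B}
There is a deterministic algorithm, with running time $2^{\ell^{O(1)}}$, that computes
\begin{itemize}
\item polynomials over $K$ whose zero set in $\GL(n,\Kb)$ is $G^\circ$,
\item a basis of $\Lie(G)$,
\item the images of $S$ in a representation of $G$ with kernel $G^\circ$,
\item the order of $G/G^\circ$.
\end{itemize}
Within the same bound we can decide whether an element of $\GL(n,K)$, given as part of the input, lies in $G$.
\end{theorem}

For every fixed $p$, both the equations and the Lie algebra can have exponential size. Moreover, computing $\dim G$ is at least as hard as Edmonds' problem of computing the rank of a matrix of linear forms. To our knowledge no deterministic polynomial time algorithm for that problem is known.

The plan of building $G^\circ$ from closures of cyclic subgroups and their conjugates is taken from \cite{djk,degraaf}. There are two main new ingredients. One is a list of polynomially many short words that always suffices for this plan. The other is a polynomial time algorithm for the dimension of a group generated by cocharacters over a large finite field. The latter calls an algorithm of Babai, Beals and Seress \cite{bbs}, and through it depends on the classification of the finite simple groups. Our algorithms have not been implemented.

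Section \ref{sec:pre} collects tools. In Section \ref{sec:torus} we treat cyclic groups, and in Section \ref{sec:words} we construct the list of words. Theorem \ref{thm:B} is proved in Section \ref{sec:closure}, and Theorem \ref{thm:A} in Sections \ref{sec:finite} and \ref{sec:dim}. The last section has the examples that give the lower bounds.

\section{Degrees, points and unipotent groups}\label{sec:pre}

We may assume that $1\in S=S^{-1}$. Let $f\in k[t]$ be a common denominator of the entries of $S$, and set $\cA=k[t,f^{-1}][y]/(P)$. Then $\Gamma\subset\GL(n,\cA)$. The entries of a word of length $m$ in $S$ have numerators and denominators of degree at most $m\ell^{O(1)}$.

We call a number {\em small} if it is at most $2^{\ell^c}$, where $c$ is an absolute constant that may change between occurrences. All these constants are effective. A product of $\ell^{O(1)}$ small numbers is small. Later we work over an auxiliary field $\F_Q$; small bounds never depend on $Q$.

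The degree of an affine variety is the sum of the degrees of its irreducible components. A rational map has degree at most $D$ if it is given by numerators and a common denominator of degree at most $D$. We use the following standard facts (see \cite{heintz}), in which $X$ is irreducible in (D2) and (D3).
\begin{itemize}
\item[(D1)] $\deg(X\cap Y)\le\deg X\deg Y=\deg(X\times Y)$.
\item[(D2)] The closure of the image of $X$ under a rational map of degree at most $D$ has degree at most $D^{\dim X}\deg X$.
\item[(D3)] $X$ is the zero set of the polynomials of degree at most $\deg X$ that vanish on it. At a smooth point their differentials cut out the tangent space (\cite{mumford}, proof of Theorem 1).
\item[(D4)] If $F$ is a finite field and $X$ is a variety over $\overline F$, then $|X(F)|\le|F|^{\dim X}\deg X$. This follows from (D1) by induction on the dimension.
\end{itemize}
If $X$ is a connected algebraic group over a finite field $F$, then
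\begin{equation}\label{eq:nori}
(|F|-1)^{\dim X}\le|X(F)|\le(|F|+1)^{\dim X}
\end{equation}
(\cite[Lemma 3.5]{nori}). If $X$ is also unipotent then $|X(F)|=|F|^{\dim X}$.

\begin{lemma}\label{lem:prod}
Let $X_i\subset\GL(n)$ be irreducible constructible sets with $1\in X_i=X_i^{-1}$. The group they generate is closed and connected. It is the closure of a product of at most $n^2$ of the $X_i$, repetitions allowed.
\end{lemma}

\begin{proof}
The first statement is \cite[Proposition 2.2]{borel}. Start with $Y=\{1\}$, and replace $Y$ by $\overline{YX_i}$ as long as this is larger for some $i$. Each step raises the dimension of the irreducible set $Y$. At the end $YX_i\subset Y$ for all $i$, so $Y$ is the whole group.
\end{proof}

The next lemma is insensitive to inseparability. Point counts are used for a similar purpose in \cite{gss}.

\begin{lemma}\label{lem:count}
Let $F$ be a finite field and $X$ an irreducible affine variety over $\overline F$. Let $\psi$ be a rational map on $X$ of degree at most $D$, whose image has dimension $r\ge1$. If the denominator of $\psi$ has no zero on $Y\subset X(F)$, then
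$$|Y|\le rD\deg(X)\,|\psi(Y)|^{1/r}\,|F|^{\dim X-1}.$$
\end{lemma}

\begin{proof}
Choose $r$ coordinates of $\psi$ that are algebraically independent on $X$, and put $m=|\psi(Y)|$. There are more than $m$ monomials in these coordinates with all exponents at most $m^{1/r}$. So a nonzero combination of them vanishes on $\psi(Y)$. Clearing denominators gives a polynomial of degree at most $rDm^{1/r}$ that vanishes on $Y$ but not on $X$. Now apply (D1) and (D4).
\end{proof}

Let $X$ be irreducible of small degree. We call $Y\subset X(F)$ {\em large} if $|F|^{\dim X}/|Y|$ is small. By Lemma \ref{lem:count}, a dominant map of small degree onto a subvariety of $\GL(n)$ sends large sets to large sets. By \eqref{eq:nori}, a subgroup of a connected group $X(F)$ is large if and only if its index is small.

\begin{lemma}\label{lem:sample}
Let $X\subset\GL(n)$ be a connected group over $F$. Let $\psi$ be a dominant rational map from an affine space to $X$, defined over $F$ and of small degree $D\le|F|/6$. The values of $\psi$ at $O(n^2\log|F|+m)$ uniformly random $F$-points generate a large subgroup of $X(F)$, with probability at least $1-2^{-m}$.
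\end{lemma}

\begin{proof}
Let $r=\dim X\geq 1$, and let $A$ be the subgroup generated so far. Suppose that $|A|<(|F|/2rD)^r$. By Lemma \ref{lem:count}, at most half of the points are mapped into $A$. The denominator vanishes on at most a sixth of the points; these are discarded. So the next point enlarges $A$ with probability at least $1/3$. The order of $A$ can double at most $n^2\log_2|F|$ times, and Chernoff's bound finishes the proof.
\end{proof}

A $p$-group of matrices in characteristic $p$ is upper unitriangular in any basis adapted to the subspaces $I^jV$. Here $V$ is the natural module and $I$ is the augmentation ideal. Such groups are handled by the usual noncommutative Gaussian elimination (cf.\ \cite{luks}).

\begin{lemma}\label{lem:unip}
Let $A$ be a group of unitriangular $N\times N$ matrices, given by generators. Suppose that the entries of its elements lie in a given $\F_p$-space of dimension $m$. With a number of matrix and $\F_p$-operations polynomial in $N$, $m$, $\log p$ and the number of generators, we can
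\begin{enumerate}
\item compute $|A|$ and test membership in $A$;
\item compute the kernel of a homomorphism to another such group;
\item compute $A\cap\GL(N,F_0)$, if $A$ is over a finite field with subfield $F_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the $\F_p$-coordinates of a matrix by superdiagonals. The position of the first nonzero coordinate defines a central series of $A$ with factors of order at most $p$. Keep a table with at most one element for each position. Reduce the generators against it, inserting nontrivial remainders, and do the same with all commutators and $p$-th powers of table elements. This gives a polycyclic sequence for $A$, and hence (1). For (2) apply this to the graph of the homomorphism, listing the coordinates of the image first.

For (3) let $\varphi$ be the Frobenius map fixing $F_0$. Let $A_j$ consist of the $a\in A$ whose first $j-1$ superdiagonals are over $F_0$. Sending $a$ to the $j$-th superdiagonal of $a^{-1}\varphi(a)$ is an additive homomorphism on $A_j$, with kernel $A_{j+1}$. Now use (2) repeatedly.
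\end{proof}

\section{Computing the torus of $G(g)$}\label{sec:torus}

For an invertible matrix $g$ let $G(g)$ be the closure of the group it generates, and set $T(g)=G(g)^\circ$. The unipotent part of $g$ has finite order. So $T(g)$ is a torus, and it acts by scalars on the generalized eigenspaces of $g$. Let $\beta$ run over the eigenvalues. The character with exponents $(e_\beta)$ is trivial on $T(g)$ if and only if $\prod\beta^{e_\beta}$ is a root of unity.

We want to describe $T(g)$ without constructing a splitting field. For each place $u$ of $k(t)$, fix an extension $v_u$ to $\Kb$ of the normalized valuation. For $\alpha,\beta\in\Kb^*$ define
$$\langle\alpha,\beta\rangle=\sum_u\frac1{|\Sigma|}\sum_{\sigma\in\Sigma}v_u(\sigma\alpha)\,v_u(\sigma\beta),$$
where $\Sigma$ is the automorphism group of a finite normal extension of $k(t)$ containing $\alpha$ and $\beta$. This is a symmetric bilinear form on the multiplicative group. We have $\langle\alpha,\alpha\rangle=0$ if and only if $\alpha$ has no zeros or poles, that is, if and only if it is a root of unity.

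The number $\langle\alpha,\alpha\rangle$ can be read off from the minimal polynomial of $\alpha$ over $k(t)$. It is the sum over $u$ of the mean square slope of the Newton polygon at $u$. Furthermore
\begin{equation}\label{eq:polar}
2\langle\alpha,\beta\rangle=\langle\alpha\beta,\alpha\beta\rangle-\langle\alpha,\alpha\rangle-\langle\beta,\beta\rangle.
\end{equation}

Let $g$ be a word in $S$ of polynomial length, and let $\alpha,\beta$ be eigenvalues of $g$. Then $\alpha$, $\beta$, $\alpha\beta$ have degree at most $m=n^2[K:k(t)]$ over $k(t)$. Only $u=\infty$ and the divisors of $f$ contribute to the sums, and the slopes are polynomially bounded. So with $\kappa=2(m!)^3$ the numbers $\kappa\langle\alpha,\beta\rangle$ are integers of small absolute value. Let $E_\beta$ be the projection onto the generalized eigenspace of $\beta$, and define the cocharacter
$$\lambda_{g,\alpha}(x)=\sum_\beta x^{\kappa\langle\alpha,\beta\rangle}E_\beta .$$

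\begin{lemma}\label{lem:gram}
The images of the $\lambda_{g,\alpha}$ generate $T(g)$.
\end{lemma}

\begin{proof}
Put $\xi=\prod\beta^{e_\beta}$. The character $(e_\beta)$ is trivial on all $\lambda_{g,\alpha}$ if and only if $\langle\alpha,\xi\rangle=0$ for all eigenvalues $\alpha$. This implies $\langle\xi,\xi\rangle=0$, so that $\xi$ is a root of unity. The converse is clear. So the two tori are annihilated by the same characters.
\end{proof}

\section{Generating the identity component}\label{sec:words}

Let $\Ad$ be the conjugation action on $M_n(K)$. Choose $\cB\subset\Gamma$ with $1\in\cB$ such that $\Ad(\cB)$ is a basis of the $K$-span of $\Ad(\Gamma)$. Such a set is found in polynomial time: start with $\{1\}$, and adjoin products $sb$ while this enlarges the span. It has at most $n^4$ elements, which are words of length less than $n^4$. Set
$$\cW=\{b^{-1}sb'\mid b,b'\in\cB,\ s\in S\}.$$
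The proof of the next theorem is valid over any field of characteristic $p$.

\begin{theorem}\label{thm:words}
$G^\circ$ is generated by the $G$-conjugates of the tori $T(w)$, $w\in\cW$.
\end{theorem}

\begin{proof}
Let $N$ be the group they generate. It is closed, connected and normal in $G$, and every $w\in\cW$ has finite order modulo $N$.

We first reduce to the reductive case. Take a composition series of $\Kb^n$ under $G$, and let $\pi$ be the action on the direct sum $V$ of its factors. Suppose that $\pi(N)=\pi(G^\circ)$. Then $G^\circ/N$ is unipotent. The group $\Gamma\cap G^\circ$ is finitely generated and dense in $G^\circ$. Its image in $G^\circ/N$ is a finitely generated nilpotent torsion group, so it is finite. Hence $N=G^\circ$.

So we may replace $G$ and $N$ by their images under $\pi$; now $G^\circ$ is reductive. Let $\mathfrak d$ be the algebra of block diagonal endomorphisms of $V$. As a $\Gamma$-module it is a subquotient of $M_n(\Kb)$. Hence, on every subquotient of $\mathfrak d$, the operators coming from $\cB$ span the same space as those coming from $\Gamma$. The same holds for $\cB^{-1}$, because $\Ad(g^{-1})$ is the adjoint of $\Ad(g)$ for the trace form.

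{\em The derived group of $G^\circ$ lies in $N$.} Let $D$ be the product of the simple factors of $G^\circ$ that are not contained in $N$. It is normal in $G$ and centralized by $N$. Let $M$ be a composition factor of the $G$-module $\Lie(D)\subset\mathfrak d$. The elements of $\cW$ act on $M$ with finite order, so their traces lie in $\overline\F_p$.

We use Burnside's trace argument. The image of $\Gamma$ spans $\End(M)$, so we can choose bases $(b_j')$ and $(b_i^{-1})$ of $\End(M)$ with $b_i,b_j'\in\cB$. Put $X_s=(\mathrm{tr}_M(b_i^{-1}sb'_j))_{ij}$. Then $X_1$ is invertible, and left multiplication by $s$ has matrix $X_1^{-1}X_s$ in the basis $(b'_j)$. These matrices are all defined over one finite field. So $\Gamma$ has finite image on $M$, and $G^\circ$ acts trivially on $M$. It follows that a maximal torus of $D$ has no nonzero weight on $\Lie(D)$. Hence $D=1$.

{\em The torus $G^\circ/N$ is trivial.} Let $Z$ be the connected centre of $G^\circ$, and let $V_1,\ldots,V_r$ be its weight spaces on $V$. They are permuted by $G$. Let $G_i$ be the stabilizer of $V_i$, and let $\delta_i$ be the determinant of $G^\circ$ on $V_i$. Let $X$ be the character group of $G^\circ$, tensored with $\Q$. The $\delta_i$ span $X$, since $Z$ acts faithfully on $V$.

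Suppose that $N\neq G^\circ$. The characters trivial on $N$ span a nonzero $G/G^\circ$-submodule of $X$. By Maschke's theorem there is an equivariant projection onto it, and this does not kill all $\delta_i$. So for some $i$ there is a nontrivial character $\chi$ of $G^\circ$ that is trivial on $N$ and invariant under $G_i$. The determinant of the representation of $G_i$ induced from $\chi$ is a character $\tilde\chi$ of $G_i$ that restricts to $\chi^{[G_i:G^\circ]}$. As $\Gamma\cap G_i$ is dense in $G_i$, the group $\tilde\chi(\Gamma\cap G_i)$ is infinite.

On the other hand, the projections $e_j$ onto the $V_j$ lie in $\mathfrak d$ and are linearly independent. If $\gamma e_i\gamma^{-1}=e_j$ with $\gamma\in\Gamma$, then $e_j$ is a linear combination of the $be_ib^{-1}$, $b\in\cB$. So it is one of them. Thus $\cB$ contains a transversal of $\Gamma\cap G_i$ in $\Gamma$. By Schreier's lemma $\Gamma\cap G_i$ is generated by elements of $\cW$, and $\tilde\chi$ maps these to roots of unity. So $\tilde\chi(\Gamma\cap G_i)$ is finite, a contradiction.
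\end{proof}

\begin{corollary}\label{cor:psi}
$G^\circ$ is the closure of the image of a map
$$\psi(x_1,\ldots,x_m)=\mu_1(x_1)\cdots\mu_m(x_m),\qquad m\le n^2,$$
where each $\mu_i$ is a conjugate of some $\lambda_{w,\alpha}$, $w\in\cW$, by a word of length at most $n^2$. In particular $\deg G^\circ$ is small.
\end{corollary}

\begin{proof}
Let $N_j$ be generated by the conjugates of the $\lambda_{w,\alpha}$ by words of length at most $j$. These connected groups increase with $j$. If $N_j=N_{j+1}$ then $N_j$ is normalized by $S$, and hence by $G$. So $N_{n^2}=G^\circ$ by Lemma \ref{lem:gram} and Theorem \ref{thm:words}. Now use Lemma \ref{lem:prod} and (D2).
\end{proof}

\section{Computing the Zariski closure}\label{sec:closure}

By exhaustive search we find a homomorphism from $\cA$ to a finite field $F$ of small order. For this it is enough to pick $\theta$ with $f(\theta)\ne0$ in an extension of $k$ of degree $O(\log\ell)$, and a root of $P(\theta,y)$. Let $\Gamma_1$ be the kernel of $\Gamma\to\GL(n,F)$. Let $p^a$ be the least power of $p$ with $p^a\ge n$.

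\begin{lemma}\label{lem:cong}
If $\gamma\in\Gamma_1$ then $G(\gamma^{p^a})$ is connected. In particular the image of $\Gamma_1$ in $G/G^\circ$ is a $p$-group.
\end{lemma}

\begin{proof}
Extend $\cA\to F$ to a place of $\Kb$. The eigenvalues of $\gamma$ reduce to $1$. Distinct roots of unity have distinct reductions, so the eigenvalues generate a torsion-free group. As $\gamma^{p^a}$ is semisimple, its closure is a torus.
\end{proof}

Put $e=p^a|\GL(n,F)|$, which is small. Then $G(w^e)=T(w)$ for $w\in\cW$. By Theorem \ref{thm:words}, the normal closure in $\Gamma$ of the elements $w^e$ is dense in $G^\circ$. So, for any rational representation $\rho$, the linear span of $\rho(G^\circ)$ is the smallest space that contains $1$ and is stable under
\begin{equation}\label{eq:span}
X\mapsto\rho(w^e)X\quad(w\in\cW),\qquad X\mapsto\rho(s)X\rho(s)^{-1}\quad(s\in S).
\end{equation}
If $\rho$ has small dimension, applying these maps repeatedly gives a basis that consists of images of words of small length. This lets us impose any condition that is linear in $\rho(h)$ on all $h\in G^\circ$.

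Let $\Delta$ be the small bound for $\deg G^\circ$ from Corollary \ref{cor:psi}. Let $\cL$ be the space of affine linear functions on $M_n$, on which $\GL(n)$ acts by left translation. Let $\cL_1$ be the subspace of functions vanishing at the identity matrix. The algorithm is as follows.

\begin{enumerate}
\item Compute the space of polynomials on $M_n$ of degree at most $\Delta$ that vanish on $G^\circ$. Compute the common kernel of their differentials at $1$, and let $r$ be its dimension.
\item Compute a nonzero polynomial $C$ on $\cL^{r+1}$, of least degree, that vanishes on $G^\circ\cdot\cL_1^{r+1}$.
\item Compute the $\Gamma$-module $M$ generated by $C$, and the algebra $\mathcal E=\End_{G^\circ}(M)$. Let $\sigma$ be the action of $G$ on $\mathcal E$ by conjugation.
\item Enumerate the image of $\Gamma$ in $\GL(n,F)$, to get a transversal $\mathcal T$ of $\Gamma_1$ in $\Gamma$ and Schreier generators of $\Gamma_1$. Compute $|\sigma(\Gamma_1)|$, and the number $m$ of $\tau\in\mathcal T$ with $\sigma(\tau)\in\sigma(\Gamma_1)$.
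\end{enumerate}

\begin{theorem}\label{thm:closure}
These steps take time $2^{\ell^{O(1)}}$. Step (1) yields equations for $G^\circ$ and the Lie algebra of $G$. The kernel of $\sigma$ is $G^\circ$, and $|G/G^\circ|=|\sigma(\Gamma_1)|\,|\mathcal T|/m$.
\end{theorem}

\begin{proof}
The statement on Step (1) is (D3). In particular $r=\dim G$.

The set $G^\circ\cdot\cL_1^{r+1}$ consists of the tuples of functions with a common zero on $G^\circ$. Its closure is the Chow hypersurface of the projective closure of $G^\circ$. This is irreducible, has degree at most $(r+1)\Delta$, and determines the variety. So $C$ is its equation, and the stabilizer in $\GL(n)$ of the line through $C$ is $G^\circ$.

We continue as in Chevalley's construction of quotients \cite[Theorem 5.6]{borel}. The Chow form replaces the exterior power used there, which would cost a second exponential. As $G^\circ$ is normal in $G$, over $\Kb$ the module $M$ is a direct sum of eigenspaces $M_\chi$ of $G^\circ$. Hence $\mathcal E=\bigoplus\End(M_\chi)$. An element of $\ker\sigma$ acts by a scalar on each $M_\chi$, so it stabilizes the line through $C$. Therefore $\ker\sigma=G^\circ$ and $\sigma(\Gamma)\cong G/G^\circ$. The formula for the order follows.

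Steps (1)--(3) use spaces of polynomials of small degree in $\ell^{O(1)}$ variables, and these have small dimension. By \eqref{eq:span} each step is a bounded sequence of linear algebra problems over $K$, of small size and with entries of small degree.

In Step (4) there is a small number of Schreier generators $\gamma$, each a word of small length. By Lemma \ref{lem:cong}, $\sigma(\Gamma_1)$ is a $p$-group. So each of its elements is an $\F_p$-linear combination of products of fewer than $\dim\mathcal E$ factors $\sigma(\gamma)-1$. A triangularizing basis can be chosen among the columns of such products. In that basis the entries of all elements have one common denominator of small degree, and numerators of small degree. They therefore lie in an explicit $\F_p$-space of small dimension, and Lemma \ref{lem:unip} applies.
\end{proof}

Finally, $g$ lies in $G$ if and only if the closure of $\langle\Gamma,g\rangle$ has the same dimension and the same number of components as $G$. This completes the proof of Theorem \ref{thm:B}.

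\section{Groups generated by cocharacters over a finite field}\label{sec:finite}

In this section $\F_Q$ is a finite field with Frobenius map $\varphi$. We assume that $\log Q$ is polynomial in $\ell$, and that $Q$ exceeds the cube of each of the small bounds that occur below.

We need the extensions of $\F_Q$ of degree at most $n^2$, compatibly embedded in one algebraic closure. For this we construct a tower of extensions of prime power degrees for each prime, and take tensor products. This takes randomized polynomial time, as does factoring polynomials over these fields. We never form the compositum of all of them, whose degree is not polynomial.

A {\em cycle} of length $d\le n$ is a sequence $\lambda,\varphi\lambda,\ldots,\varphi^{d-1}\lambda$ of commuting cocharacters of $\GL(n)$, where $\lambda$ is defined over $\F_{Q^d}$ and has weights of small absolute value. It is given by the weights and weight spaces of $\lambda$. Suppose that $\ell^{O(1)}$ cycles are given. Let $H$ be the group generated by the images of their members, and $R$ its unipotent radical. Our task is to compute $\dim H$.

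For a cycle as above, choose a basis $\omega_1,\ldots,\omega_d$ of $\F_{Q^d}$ over $\F_Q$, and consider
$$(x_1,\ldots,x_d)\mapsto\prod_{i=0}^{d-1}(\varphi^i\lambda)\Big(\sum_j\varphi^i(\omega_j)x_j\Big).$$
This rational map is defined over $\F_Q$, and it is dominant onto the torus generated by the cycle. Multiply these maps over all cycles, and repeat this $n^2$ times with new variables. By Lemma \ref{lem:prod} we get a dominant map $\Psi$ onto $H$, defined over $\F_Q$ and of small degree. It can be evaluated in polynomial time over $\F_{Q^d}$ for every $d\le n$. So $H$ has small degree, and Lemma \ref{lem:sample} provides large subgroups of $H(\F_{Q^d})$.

Let $X$ be a connected group normalized by a cocharacter $\lambda$. Let $Z_X(\lambda)$ be the centralizer of $\lambda$ in $X$, and set
$$U_X(\lambda)=\{h\in X\mid\lim_{x\to0}\lambda(x)h\lambda(x)^{-1}=1\}.$$
These groups are connected, $U_X(\lambda)$ is unipotent, and the multiplication map
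\begin{equation}\label{eq:cell}
U_X(-\lambda)\times Z_X(\lambda)\times U_X(\lambda)\to X
\end{equation}
is an open immersion (\cite[Proposition 2.1.8]{cgp}). In a basis adapted to the weight spaces of $\lambda$, its inverse is the block Gauss decomposition, whose entries are quotients of minors. So if $\lambda$ belongs to a cycle of length $d$, the upper triangular factor of $\Psi$ is a dominant map of small degree onto $U_H(\lambda)$, defined over $\F_{Q^d}$. Hence we can also find large subgroups of $U_H(\lambda)(\F_{Q^d})$. The same goes for $-\lambda$.

\begin{lemma}\label{lem:rad}
$R$ is generated by the $H$-conjugates of the groups $U_R(\pm\lambda)$, where $\lambda$ runs over the members of the cycles.
\end{lemma}

\begin{proof}
Let $R'$ be the group they generate, and put $\tilde H=H/R'$ and $\tilde R=R/R'$. By \eqref{eq:cell}, $Z_R(\lambda)$ maps onto $\tilde R$. So every $\lambda$ centralizes $\tilde R$, and $\tilde R$ is central in $\tilde H$.

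Let $L$ be the derived group of the reductive group $\tilde H/\tilde R$. Let $E$ be its preimage in $\tilde H$, and $L^{sc}$ its simply connected cover. By Steinberg's theorem the abstract group $L^{sc}(\overline\F_p)$ is perfect and all its central extensions split (\cite[Theorems 9 and 10]{steinberg}). So $L^{sc}\to L$ lifts to an abstract homomorphism $j:L^{sc}(\overline\F_p)\to E$. As $E=\tilde R\cdot\mathrm{im}\,j$ and $\tilde R$ is central, $\mathrm{im}\,j=[E,E]$. This is a closed normal subgroup $D$ of $\tilde H$. The intersection $D\cap\tilde R$ is finite, being the image of the kernel of $L^{sc}\to L$.

The connected group $\tilde H/D$ is a central extension of a torus. So it is nilpotent and has a unique maximal torus. It is generated by tori, hence it is a torus. It follows that $\tilde R\subset D$. So $\tilde R$ is finite, and being connected it is trivial.
\end{proof}

For a finite group $A$ let $\Rad(A)$ be its largest solvable normal subgroup. We use the following result of \cite{bbs}: {\em given generators of a matrix group $A$ over a finite field, $|A/\Rad(A)|$ can be computed in randomized polynomial time.} This holds in every characteristic and needs no oracle for factoring or discrete logarithms.

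Write the weight projections of the given cocharacters in $\F_Q$-bases of their fields of definition. The coefficient matrices generate an $\F_Q$-algebra whose extension to $\overline\F_Q$ is the span of $H$. We compute a composition series of $\F_Q^n$ under this algebra (\cite{ronyai}), and let $\pi$ be the action of $H$ on the sum of the factors. Each factor splits over its endomorphism field, which has degree at most $n$, into absolutely irreducible modules. Call these modules $V_1,\ldots,V_r$. Now we proceed as follows.

\begin{enumerate}
\item Find a large subgroup $H_1$ of $H(\F_Q)$. Let $d_1$ be the integer nearest to $\log_Q|H_1/\Rad(H_1)|$.
\item For each member $\lambda$ of a cycle and each $j$, find the integer $m_{\lambda j}$ with $\det(\lambda(x)|V_j)=x^{m_{\lambda j}}$, from the weight multiplicities of $\lambda$ on $V_j$. Let $d_2$ be the rank over $\Q$ of the matrix $(m_{\lambda j})$.
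\item For each cycle $c$, of length $d$ say, put $F=\F_{Q^d}$ and do the following.
\begin{enumerate}
\item For each $\lambda$ with $\lambda\in c$ or $-\lambda\in c$, find a large subgroup of $U_H(\lambda)(F)$. Compute its intersection $P_\lambda$ with $\ker\pi$.
\item Find a large subgroup $H_c$ of $H(F)$. Compute the smallest group $N_c$ that contains these $P_\lambda$ and is normalized by $H_c$.
\item Compute $C_c=N_c\cap\GL(n,\F_Q)$.
\end{enumerate}
\item Let $d_3$ be the integer nearest to $\log_Q|C|$, where $C$ is generated by all $C_c$.
\end{enumerate}

\begin{theorem}\label{thm:finite}
These steps take randomized polynomial time. Except with exponentially small probability, $\dim H=d_1+d_2+d_3$, and $H$ is solvable if and only if $d_1=0$.
\end{theorem}

\begin{proof}
Let $J$ be the quotient of $H$ by its connected solvable radical, and let $Z$ be the connected centre of $H/R$. Then $\dim H=\dim J+\dim Z+\dim R$. We show that $d_1,d_2,d_3$ are these three numbers.

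By Lang's theorem $H(\F_Q)\to J(\F_Q)$ is surjective, and its kernel is solvable. So the image $A$ of $H_1$ has small index in $J(\F_Q)$, and $H_1/\Rad(H_1)\cong A/\Rad(A)$. Let $J^{sc}$ be the simply connected cover of $J$. Then $J^{sc}(\F_Q)$ is a direct product of quasisimple groups of Lie type over fields with at least $Q$ elements. Their nontrivial complex representations have degree at least $(Q-1)/2$ (\cite{ls}), so their proper subgroups have at least this index. Hence $A$ contains the image of $J^{sc}(\F_Q)$. A solvable normal subgroup of that image is central, and the centre of $J^{sc}$ has order at most $2^n$. So \eqref{eq:nori} gives
$$2^{-n}(Q-1)^{\dim J}\le|A/\Rad(A)|\le(Q+1)^{\dim J}.$$
Therefore $d_1=\dim J$.

The kernel of $\pi$ is a normal unipotent subgroup of $H$, and it contains $R$. A connected reductive group has no nontrivial normal unipotent subgroup, since a finite normal subgroup is central and central elements are semisimple. So $\ker\pi=R$. The group $Z$ acts by scalars on each $V_j$. Hence the determinants on the $V_j$ map $H$ onto a torus of dimension $\dim Z$. This torus is generated by the images of the given cocharacters, so $d_2=\dim Z$.

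Consider a cycle $c$. The group $U_R(\lambda)$ is the intersection of $H$ with an affine subspace, so it has small degree. The group $P_\lambda$ is the intersection of $U_R(\lambda)(F)$ with a subgroup of small index in $U_H(\lambda)(F)$. So it is large in $U_R(\lambda)(F)$.

Let $R_c$ be the normal subgroup of $H$ generated by the $U_R(\pm\lambda)$, $\lambda\in c$. It is defined over $\F_Q$, because $c$ is stable under $\varphi$. By Lemma \ref{lem:prod} there are $\lambda_1,\ldots,\lambda_m\in\pm c$, with $m\le n^2$, such that
$$\prod_{i=1}^m\big(H\times U_R(\lambda_i)\big)\to R_c,\qquad(h_i,u_i)_i\mapsto\prod_ih_iu_ih_i^{-1}$$
is dominant. By (D1) and (D2), $R_c$ has small degree. The large set $\prod_i(H_c\times P_{\lambda_i})$ is mapped into $N_c$. So $N_c$ has small index in $R_c(F)$ by Lemma \ref{lem:count}. It follows that $C_c$ has small index in $R_c(\F_Q)$.

By Lemma \ref{lem:rad}, $R$ is the product of the normal subgroups $R_c$. Applying Lemma \ref{lem:count} to the product map shows that $C$ is large in $R(\F_Q)$. As $|R(\F_Q)|=Q^{\dim R}$, we get $d_3=\dim R$.

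The groups $P_\lambda$, $N_c$, $C_c$, $C$ are $p$-groups, and Lemma \ref{lem:unip} computes them in polynomial time. For $N_c$ we adjoin conjugates under the generators of $H_c$ until nothing new appears; each such step multiplies the order by at least $p$.
\end{proof}

\section{Computing the dimension}\label{sec:dim}

It remains to pass from $K$ to a finite field. View $w$ and $w\otimes w$, for $w\in\cW$, as $k(t)$-linear maps. Let $\Pi\in k[t,f^{-1}][X]$ be the product of all their characteristic polynomials. Its roots include all eigenvalues $\alpha,\beta$ of each $w$, and their products $\alpha\beta$.

Let $\theta\in\kb$, and consider a place of $\Kb$ over $k$ that sends $t$ to $\theta$. Let $\cO$ be its valuation ring. We indicate reduction by a bar.

\begin{lemma}\label{lem:spec}
For all $\theta$ outside a set of small cardinality the following hold.
\begin{enumerate}
\item $f(\theta)\ne0$, and distinct roots of $\Pi$ have distinct reductions. The projections $E_\beta$ of each $w\in\cW$ are over $\cO$, and they reduce to those of $\bar w$.
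\item Let $H$ be generated by the $\bar\Gamma$-conjugates of the $\bar\lambda_{w,\alpha}$. Then $\dim H=\dim G$, and $H$ is solvable if and only if $G^\circ$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the absolute Weil height on $\Kb$, normalized by $h(t)=1$. We have $h(1/x)=h(x)$. A polynomial over $k$ of degree at most $D$ in $x_1,\ldots,x_m$ has height at most $D\sum h(x_i)$. A root of a monic polynomial has height at most the sum of the heights of the coefficients. Finally, if $x\ne0$ has degree $\delta$ over $k(t)$, then $x$ is a unit of $\cO$ for all but at most $2\delta h(x)$ values of $\theta$.

The field $L$ generated by $K$ and the roots of $\Pi$ has small degree over $k(t)$, because $\deg\Pi$ is polynomial in $\ell$. So any nonzero element of $L$ of small height can be made a unit by excluding a small number of $\theta$. We do this for $f$ and for the differences of distinct roots of $\Pi$. By partial fractions, $E_\beta$ is a polynomial of small degree in $w$, its eigenvalues, and the inverses of their differences. This proves (1), and shows that the entries of $E_\beta$ have small height.

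By Lemma \ref{lem:prod}, $H$ is the closure of the image of a product of conjugates of the $\bar\lambda_{w,\alpha}$. This product lifts to a map into $G^\circ$ with coefficients in $\cO$. A polynomial relation among coordinates of the lift can be scaled so that its coefficients lie in $\cO$ and one of them is $1$. It then reduces to a nonzero relation. Hence $\dim H\le\dim G$.

For the other inequality take $\psi$ from Corollary \ref{cor:psi}. Choose $r=\dim G$ of its coordinates that are algebraically independent; they are Laurent polynomials. If their reductions were dependent, then by (D2) and (D3) they would satisfy a relation of degree at most $\Delta'$, for a small $\Delta'$ that does not depend on $\theta$. Now the monomials of degree at most $\Delta'$ in the chosen coordinates are linearly independent. So their coefficient matrix has a nonzero maximal minor. This minor is a polynomial of small degree in the entries of $S$ and of the $E_\beta$, so it has small height. If it is a unit of $\cO$, there is no such relation. Then $\dim H\ge r$.

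A connected algebraic group is solvable if and only if all its commutators are unipotent. If $G^\circ$ is solvable, the identity $([g,g']-1)^n=0$ holds on the image of the lift above, and therefore on $H$. If not, then $([\psi(x),\psi(x')]-1)^n$ has a nonzero coefficient, again of small height. When this coefficient is a unit, $H$ is not solvable.
\end{proof}

The algorithm for Theorem \ref{thm:A} has the following steps.

\begin{enumerate}
\item Compute $\cW$ and $\Pi$. Factor $\Pi$ over $k(t)$ and $f$ over $k$ (\cite{lenstra}). For each irreducible factor of $\Pi$, compute the value of $\langle\xi,\xi\rangle$ on its roots $\xi$ from the Newton polygons.
\item Take an extension of $k$ with between $2^{\ell^c}$ and $q2^{\ell^c}$ elements, for a sufficiently large constant $c$. Choose $\theta$ in it at random, and adjoin a root of $P(\theta,y)$. Call the resulting field $\F_Q$, and reduce $S$ to $\bar S\subset\GL(n,\F_Q)$.
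\item For each $w\in\cW$ compute the $\bar\lambda_{w,\alpha}$, and arrange them into cycles.
\item Use Theorem \ref{thm:finite} to test whether adjoining a conjugate of one of the cycles by an element of $\bar S$ raises the dimension of the generated group. If so, adjoin it and repeat. Otherwise output the dimension, and whether the group is solvable.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The homomorphism $\cA\to\F_Q$ extends to a place of $\Kb$. Except with exponentially small probability, the conclusions of Lemma \ref{lem:spec} hold for it.

We explain Step (3). The eigenvalues of $w$ correspond bijectively to those of $\bar w$. For two of them, each of $\bar\alpha$, $\bar\beta$, $\bar\alpha\bar\beta$ is a root of the reduction of exactly one irreducible factor of $\Pi$. We find these factors by working in an extension of degree at most $n^2$. Then \eqref{eq:polar} gives $\langle\alpha,\beta\rangle$.

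This description is unchanged when $\varphi$ is applied to both $\bar\alpha$ and $\bar\beta$. So $\varphi$ permutes the $\bar\lambda_{w,\alpha}$ in the same way as the $\bar\alpha$. In particular $\bar\lambda_{w,\alpha}$ is defined over $\F_Q(\bar\alpha)$, which has degree at most $n$. Its weight spaces are sums of primary components of $\bar w$ over that field, so they are computable in polynomial time. For fixed $w$ these cocharacters commute, so they form cycles.

In Step (4) at most $n^2$ cycles are adjoined, and conjugation does not change their weights. So all small bounds in Section \ref{sec:finite} hold uniformly, and $c$ can be fixed in advance. When the loop stops, the generated group is normalized by $\bar S$. Hence it is the group $H$ of Lemma \ref{lem:spec}, and $\dim H=\dim G$. Finally, $\Gamma$ is virtually solvable if and only if $G^\circ$ is solvable. There are polynomially many calls to randomized subroutines, and we run each with error probability low enough to give a total of at most $2^{-\ell}$.
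\end{proof}

\section{Examples and lower bounds}

Fix $p$, and let $K=\F_p(t)$. Let $a_1,b_1,\ldots,a_m,b_m\in K^r$, with $(a_j,b_j)\neq(0,0)$ for all $j$. Consider the additive map
$$\Phi:\Kb^m\to\Kb^r,\qquad\Phi(x)=\sum_j(x_ja_j+x_j^pb_j).$$
Its image $Z$ is a closed connected subgroup. Let $G_\Phi$ consist of the matrices of size $n=r+2m+1$ of the form
$$\begin{pmatrix}I_r&Y&z\\0&C&X\\0&0&1\end{pmatrix},$$
where $z\in Z$ and, for some $c\neq0$ and $x_j,y_j\in\Kb$,
\begin{align*}
C&=\diag(c,c^p,\ldots,c,c^p),\\
X&=(x_1,x_1^p,\ldots,x_m,x_m^p)^T,\\
Y&=(y_1a_1,y_1^pb_1,\ldots,y_ma_m,y_m^pb_m).
\end{align*}
As $YX=\Phi(x_1y_1,\ldots,x_my_m)$, this is a connected algebraic group. As a variety it is the product of its four blocks, so
\begin{equation}\label{eq:dimex}
\dim G_\Phi=1+3m-\dim\ker\Phi.
\end{equation}

Let $S_\Phi$ consist of the $2m+1$ elements that differ from the identity only in having $c=t$, or one $x_j=1$, or one $y_j=1$. The first of them generates a dense subgroup of the torus of all $C$. Conjugating the others by this torus gives all values of $x_j$ and of $y_j$. Their commutators generate $Z$. So $G_\Phi$ is the closure of the group generated by $S_\Phi$.

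\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item For each $e\ge1$ there are $4e+3$ matrices of size $n=6e+5$, with entries in $\F_p[t]$ of degree at most $p$, whose closure $G$ is connected and has the following properties. Every system of equations for $G$ contains one of degree at least $p^e$. Every $K$-basis of $\Lie(G)$ has an entry of degree at least $p^e/n^{O(1)}$.
\item Computing the rank of $u_1B_1+\cdots+u_sB_s$, for matrices $B_i$ over $\F_p$ and indeterminates $u_i$, reduces in deterministic polynomial time to computing the dimension of a Zariski closure over $\F_p(t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $r=2e+2$, with basis $\epsilon_0,\ldots,\epsilon_e,\epsilon'_0,\ldots,\epsilon'_e$ and coordinates $z_j,z_j'$. Take $m=2e+1$, and let $\Phi$ be the sum, in separate variables, of the maps
$$x\mapsto x\epsilon_j-x^p\epsilon_{j+1},\qquad x\mapsto x\epsilon'_j-x^p\epsilon'_{j+1}\quad(0\le j<e),\qquad x\mapsto x(t\epsilon_0-\epsilon'_0).$$
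Going down from the coordinates $z_e$, $z_e'$ shows that $\Phi$ is injective. The polynomial
$$\sum_{j=0}^ez_j^{\,p^{e-j}}+t^{p^e}\sum_{j=0}^e(z_j')^{p^{e-j}}$$
vanishes on $Z$. It is irreducible, being monic and linear in $z_e$. So it is the equation of the hypersurface $Z$. Equations for $G_\Phi$ restrict to equations for $Z$, which gives the first property. The projection of $\Lie(G_\Phi)$ to the block $z$ is the hyperplane $z_e+t^{p^e}z_e'=0$. So, up to sign, $t^{p^e}$ is a quotient of two minors of size at most $n$ formed from any basis. This gives the second property.

(2) Let the $B_i$ have size $a\times a$. Choose $b$ with $p^b>a$, and put $e_i=bi$. The substitution $u_i=t^{p^{e_i}}$ is injective on monomials of degree at most $a$, so it preserves the rank. Consider unknown vectors $\xi,\eta_{i,j},\zeta_{i,j}\in\Kb^a$, for $1\le i\le s$ and $0\le j\le e_i$, subject to
$$\eta_{i,j+1}=\eta_{i,j}^{(p)},\quad\eta_{i,e_i}=\xi,\quad\zeta_{i,0}=t\eta_{i,0},\quad\zeta_{i,j+1}=\zeta_{i,j}^{(p)},\quad\sum_iB_i\zeta_{i,e_i}=0.$$
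Here ${}^{(p)}$ raises each coordinate to the power $p$. The solutions form the kernel of a map $\Phi$ as above, of polynomial size. The first four groups of equations determine all unknowns from $\xi$, and give $\zeta_{i,e_i}=t^{p^{e_i}}\xi$. So projection to $\xi$ is a bijective morphism from $\ker\Phi$ onto the kernel of $\sum_it^{p^{e_i}}B_i$. By \eqref{eq:dimex}, the dimension of the closure of $\langle S_\Phi\rangle$ determines the rank.
\end{proof}

Thus in characteristic $p$ no polynomial time algorithm can write down the Lie algebra of $G$ in dense form, although by Theorem \ref{thm:A} its dimension can be found in randomized polynomial time.

\begin{thebibliography}{99}

\bibitem{bbs} L. Babai, R. Beals and \'A. Seress, Polynomial-time theory of matrix groups, Proc. STOC 2009, 55--64.

\bibitem{beals} R. Beals, Algorithms for matrix groups and the Tits alternative, J. Comput. System Sci. 58 (1999), 260--279.

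\bibitem{borel} A. Borel, {\em Linear algebraic groups}, second edition, Springer, 1991.

\bibitem{cgp} B. Conrad, O. Gabber and G. Prasad, {\em Pseudo-reductive groups}, second edition, Cambridge University Press, 2015.

\bibitem{djk} H. Derksen, E. Jeandel and P. Koiran, Quantum automata and algebraic groups, J. Symbolic Comput. 39 (2005), 357--371.

\bibitem{dfo} A. S. Detinko, D. L. Flannery and E. A. O'Brien, Algorithms for the Tits alternative and related problems, J. Algebra 344 (2011), 397--406.

\bibitem{degraaf} W. A. de Graaf, Computing the Zariski closure of a finitely generated matrix group, arXiv:2505.02577.

\bibitem{gss} Z. Guo, N. Saxena and A. Sinhababu, Algebraic dependencies and PSPACE algorithms in approximative complexity over any field, Theory Comput. 15 (2019).

\bibitem{heintz} J. Heintz, Definability and fast quantifier elimination in algebraically closed fields, Theoret. Comput. Sci. 24 (1983), 239--277.

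\bibitem{ivanyos} G. Ivanyos, Deciding finiteness for matrix semigroups over function fields over finite fields, Israel J. Math. 124 (2001), 185--188.

\bibitem{ls} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, J. Algebra 32 (1974), 418--443.

\bibitem{lenstra} A. K. Lenstra, Factoring multivariate polynomials over finite fields, J. Comput. System Sci. 30 (1985), 235--248.

\bibitem{luks} E. M. Luks, Computing in solvable matrix groups, Proc. FOCS 1992, 111--120.

\bibitem{mumford} D. Mumford, Varieties defined by quadratic equations, in {\em Questions on algebraic varieties} (C.I.M.E., Varenna, 1969), Cremonese, 1970, 29--100.

\bibitem{nori} M. V. Nori, On subgroups of $\GL_n(\F_p)$, Invent. Math. 88 (1987), 257--275.

\bibitem{npssw} K. Nosan, A. Pouly, S. Schmitz, M. Shirmohammadi and J. Worrell, On the computation of the Zariski closure of finitely generated groups of matrices, Proc. ISSAC 2022; corrected version arXiv:2106.01853.

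\bibitem{rivin} I. Rivin, Large Galois groups with applications to Zariski density, arXiv:1312.3009.

\bibitem{ronyai} L. R\'onyai, Computing the structure of finite algebras, J. Symbolic Comput. 9 (1990), 355--373.

\bibitem{steinberg} R. Steinberg, {\em Lectures on Chevalley groups}, Yale University, 1968.

\end{thebibliography}

\end{document}
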